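\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Rm}{Remark}[section]
\renewcommand{\theTh}{\Roman{section}.\arabic{Th}}
\renewcommand{\theProp}{\Roman{section}.\arabic{Prop}}
\renewcommand{\theLm}{\Roman{section}.\arabic{Lm}}
\renewcommand{\theRm}{\Roman{section}.\arabic{Rm}}
\numberwithin{equation}{section}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\blacksquare$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\vec{\Phi}}
\newcommand{\bh}{\vec{h}}
\newcommand{\bH}{\vec{H}}
\newcommand{\pro}{\pi_{\vec{n}}}
\newcommand{\np}{\nabla^{\perp}}
\newcommand{\dv}{\,d\mathrm{vol}_g}
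\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Regularity of Critical Points of Curvature Energies in 4d\\ by Improvement of Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} {\it We give a short proof of the regularity theorem for weak immersions $\bp\in W^{3,2}\cap W^{1,\infty}$ of a four-dimensional ball into $\R^{m\ge5}$ that are critical for
$$
\int|\pro d\bH|^2+P(\bh)\:,
$$
where $P$ is a quartic invariant of the second fundamental form. One variation, by the Kirchhoff--Love displacement of plate theory, shows that the height of $\bp$ over a plane is triharmonic up to an error bounded by the height times a small factor. The tangent plane is therefore H\"older continuous, and classical linear theory gives smoothness. We also obtain the $\eps$-regularity estimate, with only $\Vert\bh\Vert_{L^4}$ in the hypothesis and in the bound. The proof uses no potentials for conservation laws, Hodge theory, Lorentz spaces or harmonic coordinates.}

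\section{Introduction and Main Results}

For a conformally invariant energy, the natural Sobolev class is usually just large enough to defeat an elliptic bootstrap, and regularity has to come from the geometry. The model case for submanifolds is the Willmore energy $\int|\bH|^2$ of a surface. Kuwert and Sch\"atzle \cite{KS} proved curvature estimates for its smooth critical points, and Rivi\`ere \cite{Riv} proved that its weak critical points are smooth. Rivi\`ere integrates three conservation laws and applies compensation estimates to the resulting potentials. Bernard \cite{Ber1} later traced these laws, through Noether's theorem, to translations, rotations and dilations.

In dimension four, the corresponding energy is
$$
\E_A\;=\;\int\big(|\pro d\bH|^2-|\bH\cdot\bh|^2+7|\bH|^4\big)\dv\:,
$$
found by Guven \cite{Guv} for hypersurfaces, and by Graham--Reichert \cite{GR} and Zhang \cite{Zha} in general. Here $g$ is the induced metric, $\bh$ the second fundamental form, $\bH=\frac14g^{ij}\bh_{ij}$, and $\pro$ the normal projection. Smoothness and $\eps$-regularity of the weak critical points of $\E_A+\E_0$, where $\E_0$ is quartic in the trace-free part of $\bh$, form the main theorem of Bernard's paper \cite[Theorem I.1]{Ber}. Bernard, Lan, Martino and Rivi\`ere \cite{BLMR} allow an arbitrary quartic term and prove analyticity in harmonic coordinates, whose existence is due to Martino and Rivi\`ere \cite{MR}. Lan \cite{Lan} has extended that result to all even dimensions.

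These three proofs, the only ones we know of, follow Rivi\`ere's plan. They solve Hodge systems in Sobolev--Lorentz spaces of negative order, for a metric of critical regularity, to produce three $2$-forms $\vec L$, $S$, $\vec R$. Structural identities then eliminate $\vec L$, and further elliptic estimates lead from $S$ and $\vec R$ back to a Morrey decay for the curvature. The purpose of this paper is to show that none of these objects is needed.

\subsection{Regularity of critical points}

Let $\Omega\subset\R^4$ be a ball. A {\it weak immersion} is a map $\bp\in W^{3,2}\cap W^{1,\infty}(\Omega,\R^{m})$, $m\ge5$, whose metric $g_{ij}=\partial_i\bp\cdot\partial_j\bp$ satisfies, for some $c_0>0$,
\begin{equation}\label{nondeg}
c_0\,\delta_{ij}\;\le\;g_{ij}\;\le\;c_0^{-1}\delta_{ij}\qquad\text{a.e., as quadratic forms.}
\end{equation}
We fix any linear combination $P(\bh)$ of complete $g$-contractions of $(\bh_{ij}\cdot\bh_{kl})(\bh_{pq}\cdot\bh_{rs})$ and set
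$$
\E(\bp)\;:=\;\int_\Omega\big(|\pro d\bH|^2+P(\bh)\big)\dv\:.
$$
This covers the energies of \cite{Ber} and \cite{BLMR}. We call $\bp$ {\it critical} if $\frac{d}{dt}\E(\bp+t\psi)$ vanishes at $t=0$ for every $\psi\in C_c^\infty(\Omega,\R^m)$. For a ball $B$, we write $B_r$ for the concentric ball whose radius is $r$ times that of $B$.

\begin{Th}\label{main}
Let $\bp:\Omega\to\R^m$ be a weak immersion which is critical for $\E$.
\begin{itemize}
\item[(i)] $\bp$ is smooth up to reparametrisation. More precisely, each point of $\Omega$ has a neighbourhood on which, after a rotation of $\R^m$, we have $\bp=(y,u\circ y)$, where $y$ is a bi-Lipschitz $W^{3,2}$ map onto an open subset of $\R^4$ and $u\in C^\infty$. In particular, $\bp$ is smooth in any bi-Lipschitz $g$-harmonic coordinates.
\item[(ii)] There are $\eps_0>0$ and $C$, depending only on $m$, $P$ and $c_0$, with the following property. If $B\subset\Omega$ is a ball of radius $R$ and $\Vert\bh\Vert_{L^4(B)}<\eps_0$, then for all $r\in(0,1)$
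\begin{equation}\label{est}
\frac1s\Vert\bh\Vert_{L^\infty(B_r)}+\Vert\np\bh\Vert_{L^\infty(B_r)}\;\le\;\frac{C}{s^2}\,\Vert\bh\Vert_{L^4(B)}\:,\qquad s:=(1-r)R\:.
\end{equation}
\end{itemize}
\end{Th}

Since $|\pro d\bH|\le|\np\bh|$ and $L^{4,2}\subset L^4$, this gives the theorem of \cite{Ber}, with three gains. Smallness is required in $L^4$ instead of $L^{4,2}$. The term $\Vert\pro d\bH\Vert_{L^2(B)}$ is absent from the right-hand side. The constants do not depend on $\Vert g\Vert_{W^{2,2}}$.

\begin{Rm}{\rm
Our wording differs from that of \cite{Ber} in two places, and both changes are necessary.

First, the reparametrisation cannot be omitted. If $\chi$ is a $C^3$ diffeomorphism of $\R^4$, then $(\chi,0)$ has $\bh=0$ and is critical, but it need not be smooth.

Second, the estimate in \cite{Ber} is printed with $r$ in place of $s$. That form follows from (\ref{est}) whenever $r\le s$, for instance when $R=1$ and $r\le\frac12$. In general it follows with the constant multiplied by $\max(1,r^2/s^2)$. It cannot hold uniformly as $r\to1$ or as $R\to0$. Indeed, with $\zeta=x_1+ix_2$, the graphs $x\mapsto(x,t\zeta^k)\in\R^6$ are minimal, hence critical for $\E_A$. Letting $t\to0$, we would obtain $r\Vert\zeta^{k-2}\Vert_{L^\infty(B_r)}\le C\Vert\zeta^{k-2}\Vert_{L^4(B)}$ for balls centred at $0$. This fails if $r\to1$ and then $k\to\infty$, and also if $R\to0$.
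}\end{Rm}

Let us describe the proof. The first variation of $\E$ in a direction $\psi$ contains a term $\int G_1\cdot D\psi$ with $G_1$ merely in $L^1$, and this term is what blocks the bootstrap. Take $\psi=X\circ\bp$ for a vector field $X$ on $\R^m$. By rotation invariance, the $L^1$ part of the variation sees only the symmetric part of $DX$. We write points of $\R^m$ as $(y,z)\in\R^4\times\R^{m-4}$ and choose
\begin{equation}\label{KL}
X(y,z)\;=\;\big(-Df(y)^tz\,,\,f(y)\big)\:,\qquad f\in C_c^\infty(\R^4,\R^{m-4})\:.
\end{equation}
The symmetric part of $DX$ is $-z\cdot D^2f$, so it is bounded pointwise by the height $|z|$. For $\bp=(y,z)$ within $\eps$ of a horizontal linear map in $W^{3,2}$, this leads to
$$
\Big|\int z\cdot(\Delta^3f)(y)\dv\Big|\;\le\;C_f\,\eps^2\,\Vert z\Vert_{L^\infty}\:.
$$
The right-hand side is linear in the height, even when the height is far smaller than $\eps$. Normalised heights therefore converge to solutions of $\Delta^3v=0$, and flatness improves from one scale to the next. We never have to show that the energy decays. The immersion is then locally a $C^{1,\alpha}$ graph, and for such graphs the problem is subcritical.

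Several ingredients are borrowed. Improvement of flatness by blow-up goes back to De Giorgi \cite{DG} and Allard \cite{All}, and our measure of flatness is a parametric form of Jones's $\beta$-numbers \cite{Jon}. Iterating a supremum over sub-balls, in place of the energy, is in the spirit of the work of Chang, Wang and Yang on harmonic maps \cite{CWY}. The field (\ref{KL}) is the classical Kirchhoff--Love displacement, and the symmetry of the stress plays a similar role in the convergence of equilibria of thin plates \cite{MP}. That rotation invariance is decisive for regularity is the insight of \cite{Riv,Ber1,Ber}. Part (ii) uses the usual point-selection argument \cite{CS}. For recent work on the graph equation of Willmore surfaces, see \cite{Gul,CLLW}. Apart from textbook facts, the only results we quote are the Sobolev inequalities and linear elliptic estimates stated in the Appendix, where the notation is also collected.

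\section{Proof of the Main Theorem}

Give $D^j\bp$ the {\it weight} $j-1$. The density of $\E$ is a polynomial in $D^2\bp$ and $D^3\bp$, homogeneous of weight $4$, whose coefficients are smooth functions of $D\bp$. The first variation therefore has the form
$$
\E'(\psi)\;=\;\sum_{j=1}^3\int G_j\cdot D^j\psi\,dx\:,
$$
with $G_j$ of weight $5-j$. Since $D^2\bp\in L^4$ and $D^3\bp\in L^2$, we have $G_1\in L^1$, $G_2\in L^{4/3}$ and $G_3\in L^2$. Mollifying $\psi$, and using dominated convergence for $j=1$, we see that a critical point satisfies
\begin{equation}\label{crit}
\E'(\psi)=0\qquad\text{for all compactly supported }\psi\in W^{3,2}\cap W^{1,\infty}\:.
\end{equation}

\subsection{The height is almost triharmonic}

\begin{Prop}\label{key}
Let $\bp=(y,z):B\to\R^4\times\R^{m-4}$ be a critical weak immersion of the unit ball with
$$
\Vert D^2\bp\Vert_{L^4(B)}+\Vert D^3\bp\Vert_{L^2(B)}+\Vert z\Vert_{W^{3,2}(B)}\;\le\;\eps\;\le\;1\:.
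$$
Let $f\in C_c^\infty(\R^4,\R^{m-4})$ be such that $y^{-1}(\supp f)$ is a compact subset of $B$. Then
$$
\Big|\int_Bz\cdot(\Delta^3f)(y)\dv\Big|\;\le\;C\,\eps^2\,\Vert z\Vert_{L^\infty(B)}\:,
$$
where $C$ depends only on $m$, $P$, $c_0$ and $\Vert f\Vert_{C^6}$.
\end{Prop}

\begin{proof}
Let $N=\pro$ and $T=I-N$ be the normal and tangential projections. Let $N_0$ and $T_0$ be the projections onto $\{0\}\times\R^{m-4}$ and $\R^4\times\{0\}$. Put
$$
\tau:=|z|+|dz|\:,\qquad\kappa:=\tau+|\bh|\:,\qquad\varphi:=\big(0,(\Delta f)(y)\big)\:.
$$
Then $\tau\lesssim1$. By (\ref{proj}) we have $|N-N_0|=\sqrt2\,|N_0T|=\sqrt2\,|dz|$, whence
\begin{equation}\label{tilt}
N-N_0=\cO(\tau)\:,\qquad NT_0=\cO(\tau)\:,\qquad T_0TT_0=T_0-(NT_0)^t(NT_0)=T_0+\cO(\tau^2)\:.
\end{equation}
With $X$ as in (\ref{KL}), set
$$
M:=DX\circ\bp=\begin{pmatrix}-z\cdot D^2f(y)&-Df(y)^t\\ Df(y)&0\end{pmatrix},\qquad S:=\frac{M+M^t}{2}=\begin{pmatrix}-z\cdot D^2f(y)&0\\0&0\end{pmatrix}.
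$$
From these formulas and (\ref{tilt}), noting that $N_0MN_0=0$, we read off
\begin{equation}\label{MS}
|S|\lesssim|z|\:,\qquad|dS|\lesssim\tau\:,\qquad|dM|\lesssim1\:,\qquad|N(dM)N|\lesssim\tau\:.
\end{equation}

\medskip\noindent
{\it Step 1: variation of the density.} Let $\partial_t$ denote the derivative at $t=0$ along $\bp+tX\circ\bp$. This step concerns only pointwise relations among the derivatives of $\bp$ of order at most three, so we may compute as if $\bp$ were smooth.

Write $e_i=\partial_i\bp$ and $S_{ij}=e_i\cdot Se_j$. Then $\partial_te_i=Me_i$, so that
$$
\partial_tg_{ij}=2S_{ij}\:,\qquad\partial_tN=-NMT-TM^tN\:.
$$
Differentiating $\bh_{ij}=N\partial_ie_j$ and using $NM-TM^t=M-2TS$, we find
\begin{align}
\partial_t\bh_{ij}&=(M-2TS)\bh_{ij}+N(\partial_iM)e_j\:,\label{doth}\\
\partial_t\bH&=(M-2TS)\bH-\tfrac12S^{ij}\bh_{ij}+\tfrac14NY\:,\qquad Y:=g^{ij}D^2X(e_i,e_j)\:.\label{dotH}
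\end{align}
The antisymmetric part of $M$ drops out of $\partial_t(\bh_{ij}\cdot\bh_{kl})$. Hence (\ref{MS}) and (\ref{doth}) give
\begin{equation}\label{dotP}
\partial_tP(\bh)=\cO\big(|z||\bh|^4+|\bh|^3\big)\:.
\end{equation}

We turn to $\np_k\bH=N\partial_k\bH$, and work at the centre of normal coordinates, where the $e_i$ are orthonormal and $\partial_ke_i=\bh_{ik}$. For a tangent field $V$ we have $N\partial_kV=\sum_j(V\cdot e_j)\bh_{jk}=\cO(|V||\bh|)$. Using this for $V=TS\bH$, together with (\ref{dotH}) and (\ref{MS}), we obtain
\begin{align}
N\partial_t(\np_k\bH)&=-NMT\partial_k\bH+N\partial_k\partial_t\bH\nonumber\\
&=NM\np_k\bH+N(\partial_kM)\bH-N\partial_k\big(2TS\bH+\tfrac12S^{ij}\bh_{ij}\big)+\tfrac14N\partial_k(NY)\nonumber\\
&=NM\np_k\bH+\tfrac14N\partial_k(NY)+\cO\big(\tau|\bh|+|z||\np\bh|+|z||\bh|^2\big)\:.\label{dotdH}
\end{align}
Writing $NY=Y-TY$, we also have
$$
N\partial_k(NY)=\sum_i\Big[ND^3X(e_k,e_i,e_i)+2N(\partial_iM)\bh_{ik}-(Y\cdot e_i)\bh_{ik}\Big]\:.
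$$
The horizontal part $T_0X$ is linear in $z$, so its derivatives in the directions $e_i$ are all $\cO(\tau)$. By (\ref{tilt}), it follows that $TY=\cO(\tau)$, and that $T_0X$ contributes $\cO(\tau^2)$ to the first term in the bracket. Since $\sum_iT_0e_i\otimes T_0e_i=T_0TT_0$, the vertical part $f(y)$ contributes $N\partial_k\varphi+\cO(\tau^2)$ to that term. The second term is $\cO(\tau|\bh|)$ by (\ref{MS}). Thus
$$
N\partial_k(NY)=N\partial_k\varphi+\cO(\tau\kappa)\:.
$$
We take the scalar product of (\ref{dotdH}) with $2\np_k\bH$. Once again only the symmetric part $S$ of $M$ survives. The variations of $g^{ij}$ and of the volume form are $\cO(|z|)$. Together with (\ref{dotP}), this gives
\begin{equation}\label{density}
\partial_t\Big[\big(|\np\bH|^2+P(\bh)\big)\dv\Big]=\Big[\tfrac12\langle\np\bH,d\varphi\rangle+\cO(\mathcal R)\Big]\dv\:,
\end{equation}
where
$$
\mathcal R:=|z|\big(|\np\bh|^2+|\bh|^4\big)+\tau\kappa|\np\bh|+\kappa^3\:.
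$$

\medskip\noindent
{\it Step 2: integration by parts.} We have $|Td\bH|\lesssim|\bh|^2$, and $|Td\varphi|\lesssim\tau$ because $\varphi$ is vertical. So we may replace $\np\bH$ by $d\bH$ in (\ref{density}). Next, $\Delta_g\bp=4\bH$. By the chain rule and (\ref{tilt}), for $\phi=\Delta f$ and for $\phi=\Delta^2f$,
$$
\Delta_g\big(\phi(y)\big)=g^{ij}D^2\phi(T_0e_i,T_0e_j)+4D\phi(T_0\bH)=(\Delta\phi)(y)+\cO(\tau\kappa)\:.
$$
As $\bH\in W^{1,2}$ and $(|\bh|+|z|)\tau\kappa\le\kappa^3$, we get, with all integrals taken against $d\mathrm{vol}_g$,
\begin{align*}
-4\int\langle d\bH,d\varphi\rangle=\int\Delta_gz\cdot\Delta_g\big((\Delta f)(y)\big)
&=\int\Delta_gz\cdot(\Delta^2f)(y)+\cO\Big(\int\kappa^3\Big)\\
&=\int z\cdot(\Delta^3f)(y)+\cO\Big(\int\kappa^3\Big)\:.
\end{align*}
The field $\psi=X\circ\bp$ is admissible in (\ref{crit}), so (\ref{density}) integrates to zero. Therefore
$$
\Big|\int_Bz\cdot(\Delta^3f)(y)\dv\Big|\;\lesssim\;\int_B\mathcal R\,dx\:.
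$$

\medskip\noindent
{\it Step 3: interpolation.} Let $b=\Vert z\Vert_{L^\infty}$, so that $b\lesssim\eps$. The Gagliardo--Nirenberg inequality (\ref{GN}) gives
$$
\Vert\tau\Vert_{L^6}\lesssim b^{2/3}\eps^{1/3}\:,\qquad\Vert D^2z\Vert_{L^3}\lesssim b^{1/3}\eps^{2/3}\:.
$$
By (\ref{tilt}), $|\bh|\lesssim|ND^2\bp|\lesssim|D^2z|+\tau|D^2\bp|$. Since $\tau$ is bounded, $\Vert\tau\Vert_{L^{12}}\lesssim\Vert\tau\Vert_{L^6}^{1/2}\lesssim b^{1/3}$. Hence
$$
\Vert\kappa\Vert_{L^3}\;\lesssim\;\Vert\tau\Vert_{L^6}+\Vert D^2z\Vert_{L^3}+\Vert\tau\Vert_{L^{12}}\Vert D^2\bp\Vert_{L^4}\;\lesssim\;b^{1/3}\eps^{2/3}\:.
$$
Finally, $|\np\bh|+|\bh|^2\lesssim|D^3\bp|+|D^2\bp|^2$, whose $L^2$ norm is $\lesssim\eps$. By H\"older's inequality,
$$
\int_B\mathcal R\,dx\;\lesssim\;b\,\eps^2+\Vert\tau\Vert_{L^6}\Vert\kappa\Vert_{L^3}\,\eps+\Vert\kappa\Vert_{L^3}^3\;\lesssim\;b\,\eps^2\:.
$$
\end{proof}

\subsection{Improvement of flatness}

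Let $\bp$ be as in Theorem~\ref{main}. For a ball $B\subset\Omega$ of radius $\rho$, let $L_B$ be the mean of $D\bp$ over $B$, and let
$$
\eps(B):=\Vert D^2\bp\Vert_{L^4(B)}+\Vert D^3\bp\Vert_{L^2(B)}\:.
$$
This quantity tends to $0$ with $\rho$, uniformly in the centre $x_0$ of $B$. The rescaling $\rho^{-1}(\bp(x_0+\rho\,\cdot)-\bp(x_0))$ preserves $\eps$, condition (\ref{nondeg}) and criticality. By the Poincar\'e and Sobolev inequalities, the mean of $|D\bp-L_B|$ over $B$ is $\lesssim\eps(B)$, and
\begin{equation}\label{affine}
\osc_B(\bp-L_Bx)\lesssim\rho\,\eps(B)\:.
\end{equation}
In this subsection we consider only balls so small that, as a result,
\begin{equation}\label{inj}
|L_B\xi|\ge\tfrac12\sqrt{c_0}\,|\xi|\qquad\text{for all }\xi\in\R^4\:.
\end{equation}
Let $N_B$ be the orthogonal projection onto $(\operatorname{im}L_B)^\perp$, and define
$$
\beta(B):=\rho^{-1}\osc_B(N_B\bp)\:,\qquad\beta^*(B):=\sup_{B'\subset B}\beta(B')\:,
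$$
the supremum being over all balls contained in $B$. By (\ref{affine}), $\beta^*(B)\lesssim\eps(B)$.

\begin{Lm}\label{planes}
For every orthogonal projection $\Pi$ of rank $m-4$, and every ball $B'\subset B$ of radius $\rho'$,
\begin{align}
|\Pi-N_B|+\beta(B)&\;\lesssim\;\rho^{-1}\osc_B(\Pi\bp)\:,\label{best}\\
|N_{B'}-N_B|&\;\lesssim\;\big(1+\log(\rho/\rho')\big)\,\beta^*(B)\:.\label{chain}
\end{align}
\end{Lm}

\begin{proof}
The matrix $\Pi L_B$ is the mean of $D(\Pi\bp)$, so $|\Pi L_B|\lesssim\rho^{-1}\osc_B(\Pi\bp)$ by the divergence theorem. By (\ref{proj}) and (\ref{inj}), $|\Pi-N_B|\lesssim|\Pi L_B|$. Since $\bp$ is Lipschitz, $\beta(B)\lesssim\rho^{-1}\osc_B(\Pi\bp)+|\Pi-N_B|$. This proves (\ref{best}).

If $\rho'\ge\rho/2$, then (\ref{chain}) follows from (\ref{best}) applied on $B'$ with $\Pi=N_B$. In general, join $B'$ to $B$ by nested balls whose radii at most double at each step. This takes at most $1+\log_2(\rho/\rho')$ steps.
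\end{proof}

\begin{Prop}\label{decay}
There are $\theta\in(0,\frac14)$ and $\rho_1>0$ such that $\beta(B_\theta)\le\frac12\beta^*(B)$ for every ball $B\subset\Omega$ of radius at most $\rho_1$.
\end{Prop}

\begin{proof}
Fix $\theta\in(0,\frac14)$, and suppose that the inequality fails for a sequence of balls whose radii tend to $0$. Rescale them to the unit ball, now called $B$. We obtain critical weak immersions $\bp_k=(y_k,z_k)$ with $\bp_k(0)=0$. We rotate $\R^m$ so that the mean $L_k$ of $D\bp_k$ has image $\R^4\times\{0\}$. By the Poincar\'e inequality, $\Vert\bp_k-L_kx\Vert_{W^{3,2}(B)}\to0$. Along a subsequence, $L_k$ converges to some $L\in GL(4)$ with $|L|+|L^{-1}|\lesssim1$. Thus $y_k\to Lx$ uniformly, $z_k\to0$ in $W^{3,2}$, and the volume densities converge in $L^1$ to $|\det L|$.

Write $\beta_k$ for the flatness of $\bp_k$ and $b_k=\beta_k^*(B)$. By assumption $\beta_k(B_\theta)>\frac12b_k$, and so $b_k>0$. The functions $v_k=z_k/b_k$ satisfy $v_k(0)=0$ and $|v_k|\le1$. For any ball $B'\subset B$ of radius $\rho'$, (\ref{chain}) gives
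$$
\osc_{B'}v_k\;\lesssim\;b_k^{-1}\rho'\big(\beta_k(B')+|N_{B'}-N_B|\big)\;\lesssim\;\rho'\big(1+\log(1/\rho')\big)\:.
$$
By the Arzel\`a--Ascoli theorem, we may assume that $v_k\to v$ uniformly on $B_{1/2}$.

Let $f\in C_c^\infty(L(B_{1/2}),\R^{m-4})$. For large $k$, the set $y_k^{-1}(\supp f)$ is a compact subset of $B_{1/2}$. We apply Proposition~\ref{key} to $\bp_k$, divide by $b_k$, and let $k\to\infty$:
$$
\int_{B_{1/2}}v(x)\cdot(\Delta^3f)(Lx)\,dx=0\:.
$$
So $v\circ L^{-1}$ is triharmonic, is bounded by $1$, and vanishes at $0$. Let $J$ be its differential at $0$. The interior estimates for $\Delta^3$ give $|v(x)-JLx|\le C|x|^2$ on $B_{1/4}$, with $C=C(m,c_0)$.

Let $\Pi_k$ be the orthogonal projection whose kernel is the plane $\{z=b_kJy\}$. On $B_\theta$,
$$
|\Pi_k\bp_k|\;\le\;|z_k-b_kJy_k|\;\le\;\big(C\theta^2+o(1)\big)\,b_k\:.
$$
By (\ref{best}), $\beta_k(B_\theta)\le(C'\theta+o(1))\,b_k$, where $C'=C'(m,c_0)$ does not depend on $\theta$. This is a contradiction if $C'\theta<\frac12$.
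\end{proof}

Every ball contained in $B_{\theta/2}$ is of the form $B'_\theta$ for some ball $B'\subset B$. Proposition~\ref{decay} therefore gives $\beta^*(B_{\theta/2})\le\frac12\beta^*(B)$. By iteration,
$$
\beta^*\big(B(x,\rho)\big)\le C\rho^\alpha\:,\qquad\alpha:=\frac{\log2}{\log(2/\theta)}\in(0,1)\:,
$$
for small $\rho$, locally uniformly in $x\in\Omega$. At a Lebesgue point $x$ of $D\bp$ we have $N_{B(x,\rho)}\to N(x)$ as $\rho\to0$. Summing (\ref{chain}) over dyadic radii, we get $|N(x)-N_{B(x,\rho)}|\le C\rho^\alpha$. For two Lebesgue points at distance $\rho$, we apply (\ref{chain}) once more to $B(x',\rho)\subset B(x,2\rho)$ and find $|N(x)-N(x')|\le C\rho^\alpha$. We have proved that
\begin{equation}\label{holder}
N\in C^{0,\alpha}_{\rm loc}(\Omega)\:.
\end{equation}

\subsection{Smoothness: proof of Theorem~\ref{main}(i)}

{\it Step 1: the immersion is a graph.} Fix $x_0\in\Omega$, rotate so that $N(x_0)=N_0$, and write $\bp=(y,z)$ on a small ball $U$ centred at $x_0$. Applying (\ref{affine}) and (\ref{inj}) to the ball with diameter $[x,x']$, we get $|\bp(x)-\bp(x')|\ge\frac14\sqrt{c_0}\,|x-x'|$ on $U$. Since $(0,Dz)=(N_0-N)D\bp$, (\ref{holder}) shows that the Lipschitz constant of $z$ on $U$ tends to $0$ as $U$ shrinks. Hence $y$ is bi-Lipschitz on $U$, and $y(U)$ is open by invariance of domain.

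Set $u=z\circ y^{-1}$. Almost everywhere, $Du\circ y$ is the slope of the plane $\ker N$, which is a smooth function of $N$ near $N_0$. So $u\in C^{1,\alpha}$, and $|Du|$ is as small as we wish. For $w\in W^{1,2}$ we have the chain rule
$$
D(w\circ y^{-1})=\big(Dw\,(Dy)^{-1}\big)\circ y^{-1}\:.
$$
The matrix $(Dy)^{-1}$ lies in $W^{2,2}\cap L^\infty$, which is an algebra and multiplies $W^{1,2}$ into itself. Three applications of the chain rule thus give $u\in W^{3,2}$, and show that $\E$ is unchanged by the reparametrisation. For $\psi\in C_c^\infty(y(U),\R^m)$, the field $\psi\circ y$ is admissible in (\ref{crit}). So the graph of $u$ is critical.

For a graph, the part of the density that is quadratic in $D^3u$ reduces to $\frac1{16}|D\Delta u|^2$ where $Du=0$. Moreover $\int D\Delta u\cdot D\Delta\phi=\int D^3u\cdot D^3\phi$ for compactly supported $\phi$. After multiplication by $8$, equation (\ref{crit}) for vertical variations $(0,\phi)$ therefore reads
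\begin{equation}\label{EL}
\int A(Du)D^3u\cdot D^3\phi\;=\;\sum_{j=1}^3\int F_j\cdot D^j\phi\:.
\end{equation}
Here $A$ is smooth and $A(0)$ is the identity. Each $F_j$ is a sum of monomials of weight $5-j$ in $D^2u$ and $D^3u$, with {\it at least two} such factors and with coefficients smooth in $Du$. In particular, $F_3$ is quadratic in $D^2u$ and does not contain $D^3u$. Fix $\lambda_0=\lambda_0(m,P)\in(0,1)$ such that $|A(p)-A(0)|\le\frac12$ for $|p|\le\lambda_0$, and shrink $U$ so that $|Du|\le\lambda_0$. In the rest of this subsection all norms are local, and constants may depend on $u$.

\medskip\noindent
{\it Step 2: $D^3u\in L^p$ for some $p>2$.} For small $\xi\in\R^4$, let $\delta_\xi u=u(\cdot+\xi)-u$, and put $w=\delta_\xi u$. Then $\Vert w\Vert_{C^1}\le C|\xi|^\alpha$ and $\Vert w\Vert_{W^{3,2}}\le C$. Applying (\ref{GN}) to $Dw$, we get $\Vert w\Vert_{W^{2,4}}\le C|\xi|^{\alpha/2}$.

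Subtract (\ref{EL}) from its translate, and test with $\phi=\eta w$, where $\eta\ge0$ is a cut-off function. Since $F_1\in L^1$ and $F_2\in L^{4/3}$, the terms with $j=1,2$ are $\cO(|\xi|^{\alpha/2})$. The three functions
$$
\delta_\xi F_3\:,\qquad\delta_\xi\big(A(Du)D^3u\big)-A(Du)D^3w\:,\qquad D^3\phi-\eta D^3w
$$
are $\cO(|\xi|^{\alpha/2})$ in $L^2$. Consequently
$$
\frac12\int\eta\,|\delta_\xi D^3u|^2\;\le\;\int\eta\,A(Du)D^3w\cdot D^3w\;\le\;C|\xi|^{\alpha/2}\:.
$$
By the fractional Sobolev embedding (Section~\ref{sob}), $D^3u\in L^p$ for some $p>2$.

\medskip\noindent
{\it Step 3: bootstrap.} Suppose that $D^3u\in L^p$ with $\frac1p=\frac12-\sigma$ and $0<\sigma<\frac14$. Then $D^2u\in L^{p^*}$ with $\frac1{p^*}=\frac14-\sigma$. Since every monomial has at least two factors,
$$
F_j\in L^{q_j}\subset W^{j-3,q}\:,\qquad\text{where}\quad\frac1{q_j}=\frac{5-j}4-2\sigma\in(0,1)\:,\quad\frac1q=\frac12-2\sigma\:.
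$$
Lemma~\ref{linear}(a) with $k=0$ gives $D^3u\in L^q$. Thus $\sigma$ may be doubled, and of course it may be decreased. After finitely many steps, $u\in W^{3,p}$ for every $p<\infty$.

Now let $u\in W^{l,p}$ for some $l\ge3$ and all $p<\infty$. Then $A(Du)\in C^{l-2}$, $F_3\in W^{l-2,p}$ and $F_1,F_2\in W^{l-3,p}$ for all $p<\infty$. The right-hand side of (\ref{EL}) is thus in $W^{l-5,p}$, and Lemma~\ref{linear}(a) with $k=l-2$ gives $u\in W^{l+1,p}$. By induction, $u\in C^\infty$.

\medskip
Each chart $y$ is a linear function of $\bp$, so the transition maps between such charts are smooth. They make $(\Omega,g)$ a smooth Riemannian manifold $\Sigma$, on which $\bp$ is a smooth critical immersion. Weakly harmonic functions on $\Sigma$ are smooth, and a smooth bi-Lipschitz map between open subsets of $\R^4$ has a smooth inverse. This gives the assertion about harmonic coordinates.\hfill$\blacksquare$

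\subsection{Curvature estimate: proof of Theorem~\ref{main}(ii)}

We work on $\Sigma$, and write $\cB(q,\rho)$ for its closed geodesic balls. Let $K:=|\bh|+|\np\bh|^{1/2}$.

\begin{Lm}\label{bounded}
If $\cB(q,\rho)$ is compact and $K\le1/\rho$ on it, then
$$
\rho|\bh(q)|+\rho^2|\np\bh(q)|\;\le\;C(m,P)\Big(\int_{\cB(q,\rho)}|\bh|^4\dv\Big)^{1/4}\:.
$$
\end{Lm}

\begin{proof}
By scaling, let $\rho=1$. As $|\bh|\le1$, the tangent plane turns at bounded speed along curves in $\cB(q,1)$. Lifting the rays of the tangent plane at $q$, we represent a neighbourhood of $q$ in $\cB(q,1)$ as the graph of a function $u$ over a ball $B$ of that plane. The radius of $B$ depends only on $m$ and $\lambda_0$, and $|Du|\le\lambda_0$. We have
$$
\bh_{ij}=N(0,\partial_{ij}u)\:,\qquad\np_k\bh_{ij}=N(0,\partial_{ijk}u)+\cO(|D^2u|^2)\:,
$$
so that $|D^2u|\lesssim|\bh|\le1$ and $|D^3u|\lesssim1$.

Write (\ref{EL}) in non-divergence form. Apart from the term containing $D^6u$, every monomial has weight $5$ and at least two factors. At most one of these factors has weight $3$ or more. Singling out a factor of highest order in each monomial, we obtain
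$$
A(Du)D^6u+\sum_{i=2}^5A_i(Du,D^2u,D^3u)D^iu=0\:.
$$
We regard this as a linear system, with Lipschitz leading coefficients and bounded lower-order ones. It is also solved by $u-\ell$ for any affine $\ell$, and we choose $\ell$ so that $u-\ell$ and its gradient have mean zero on $B$. The Sobolev inequality, Lemma~\ref{linear}(b) and the Poincar\'e inequality yield
$$
\Vert u-\ell\Vert_{C^3(B_{1/2})}\lesssim\Vert u-\ell\Vert_{W^{6,2}(B_{1/2})}\lesssim\Vert u-\ell\Vert_{L^2(B)}\lesssim\Vert D^2u\Vert_{L^4(B)}\:.
$$
Since $|D^2u|\lesssim|\bh|$, the lemma follows.
\end{proof}

Let $B$, $r$ and $s$ be as in the theorem, and let $x\in B_r$. For a unit vector $a\in\R^4$, the function $x'\mapsto a\cdot x'$ is locally Lipschitz on $\Sigma$, and its differential has $g$-norm at most $c_0^{-1/2}$ by (\ref{nondeg}). Hence $|x-x'|\le c_0^{-1/2}d_g(x,x')$. With $\varrho=\frac12\sqrt{c_0}\,s$, the ball $\cB(x,\varrho)$ is therefore a compact subset of $B$.

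Let $q$ maximise $(\varrho-d_g(x,\cdot))K$ on $\cB(x,\varrho)$. Suppose that the maximum is at least $1$, and put $\rho=1/(2K(q))$. Then $\rho\le\frac12(\varrho-d_g(x,q))$, and by maximality $K\le2K(q)=1/\rho$ on $\cB(q,\rho)$. Lemma~\ref{bounded} gives
$$
\tfrac12\;=\;\rho K(q)\;\lesssim\;\eps_0+\eps_0^{1/2}\:,
$$
which is false for a suitable $\eps_0=\eps_0(m,P,c_0)$. The maximum is thus less than $1$, and so $K\le2/\varrho$ on $\cB(x,\varrho/2)$. Lemma~\ref{bounded}, applied to this ball, gives
$$
s|\bh(x)|+s^2|\np\bh(x)|\;\lesssim\;\Vert\bh\Vert_{L^4(B)}\:.
$$
This is (\ref{est}), and Theorem~\ref{main} is proved.\hfill$\blacksquare$

\appendix
\renewcommand{\theLm}{A.\arabic{Lm}}
\section{Appendix}

\subsection{Notational Conventions}

The symbols $D$ and $\Delta$ denote the Euclidean derivative and Laplacian. We write $\Delta_g$ for the Laplace--Beltrami operator and $\np$ for the covariant derivative of normal-valued tensors, so that $\np\bH=\pro d\bH$. Tensors such as $dz$, $\bh$ and $\np\bh$ are measured with $g$. By (\ref{nondeg}), using the Euclidean metric and measure instead changes only the constants. Unless stated otherwise, the constants in $\lesssim$ and $\cO$ depend only on $m$, $P$ and $c_0$, and in Proposition~\ref{key} also on $\Vert f\Vert_{C^6}$. The oscillation $\osc_Bw$ is the diameter of $w(B)$.

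Matrices carry the Hilbert--Schmidt norm. Two orthogonal projections of the same rank satisfy
\begin{equation}\label{proj}
|\Pi-\Pi'|^2\;=\;2\operatorname{tr}\Pi-2\operatorname{tr}(\Pi\Pi')\;=\;2\,|\Pi(I-\Pi')|^2\:.
\end{equation}

\subsection{Sobolev inequalities}\label{sob}

On a ball $B\subset\R^4$ we have $W^{1,2}\subset L^4$, $W^{3,2}\subset C^0$ and $W^{6,2}\subset C^3$. For integers $0<j<k$, the Gagliardo--Nirenberg inequality \cite{Nir} states that
\begin{equation}\label{GN}
\Vert D^jw\Vert_{L^{2k/j}(B)}\;\le\;C(B,k)\,\Vert w\Vert_{L^\infty(B)}^{1-j/k}\,\Vert w\Vert_{W^{k,2}(B)}^{j/k}\:.
\end{equation}
If $w\in L^2_{\rm loc}$ satisfies $\Vert w(\cdot+\xi)-w\Vert_{L^2}\le C|\xi|^\gamma$ locally, with $0<\gamma<1$, then $w\in W^{\gamma',2}_{\rm loc}$ for $0<\gamma'<\gamma$. The fractional Sobolev embedding then gives $w\in L^p_{\rm loc}$ with $\frac1p=\frac12-\frac{\gamma'}4$.

\subsection{Linear elliptic estimates}

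We use the classical interior theory of strongly elliptic systems with continuous leading coefficients; see \cite{ADN}, \cite[Chapter 6]{Mor} and \cite{DK}. Let $A=(A_{IJ}(x))$, where $I$ and $J$ range over triples of indices and each $A_{IJ}$ is a square matrix. Assume that $\sum A_{IJ}\zeta_J\cdot\zeta_I\ge\frac12|\zeta|^2$ on a ball $B\subset\R^4$. We write $AD^6w=\sum A_{IJ}\partial_I\partial_Jw$.

\begin{Lm}\label{linear}
(a) Let $k\ge0$ and $2\le p<\infty$. If $A\in C^k$, $w\in W^{3,2}_{\rm loc}(B)$ and $\sum\partial_I(A_{IJ}\partial_Jw)\in W^{k-3,p}_{\rm loc}(B)$, then $w\in W^{k+3,p}_{\rm loc}(B)$.

\smallskip\noindent
(b) If $A$ is Lipschitz, $A_0,\dots,A_5$ are bounded, and a smooth $w$ solves $AD^6w+\sum_{i\le5}A_iD^iw=0$ in $B$, then
$$
\Vert w\Vert_{W^{6,2}(B_{1/2})}\le C\Vert w\Vert_{L^2(B)}\:.
$$
The constant depends only on the size of the system, the radius of $B$, $\Vert A\Vert_{C^{0,1}}$ and the $\Vert A_i\Vert_{L^\infty}$.
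\end{Lm}

We also use the constant-coefficient case. A bounded distributional solution of $\Delta^3w=0$ is smooth, and $|D^kw(x)|\le C_k\,d^{-k}\sup|w|$, where $d$ is the distance from $x$ to the boundary of the domain.

\end{document}
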